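\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=27mm]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}{Corollary}[section]
\theoremstyle{definition}
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}

\newcommand{\C}{\mathbf{C}}
\newcommand{\Ii}{\mathcal{I}}
\newcommand{\Qq}{\mathcal{Q}}
\newcommand{\UF}{\mathcal{U}_F}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\DeclareMathOperator{\sfl}{sf}
\DeclareMathOperator{\Mas}{Mas}
\DeclareMathOperator{\Gr}{Gr}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\im}{im}
\DeclareMathOperator{\re}{Re}

\title{A short proof of the generalized Morse index theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
{\it In this paper we give a short proof of C.~Zhu's Morse index theorem for linear systems of even order with invertible, possibly indefinite, leading coefficient. The three integers in the theorem come from three Cayley transforms of a single Hermitian form, and one linear homotopy shows that they are equal.}
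\end{abstract}

\section{Introduction}

\subsection{History}

Morse's index theorem computes the index of a Riemannian geodesic by counting conjugate points. In 1964, H.~Edwards \cite{Ed64} treated systems of higher even order with positive leading coefficient, by means of intersection theory in the unitary group. In 1976, J.~J.~Duistermaat \cite{Du76} treated positive second order systems with general boundary conditions. Semi-Riemannian versions, in which the leading coefficient is indefinite, are due to A.~D.~Helfer \cite{He94}, to P.~Piccione and D.~V.~Tausk \cite{PiT02}, and to R.~Giamb\`o, P.~Piccione and A.~Portaluri \cite{GPiPo03}.

In 2005, extending \cite{Zh01}, C.~Zhu \cite{Zh05} proved a theorem that allows any even order, an indefinite leading coefficient, coupled boundary conditions and degenerate endpoints. It equates the spectral flow of a path of index forms, the spectral flow of the corresponding differential operators, and a Maslov index. His proof has two parts. The operators are handled by the general spectral flow formula of B.~Booss-Bavnbek and Zhu \cite{BoZh05}. The forms are handled by cutting the path into short pieces, shifting each piece until it is nondegenerate, and computing crossing forms along the shifts.

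Several other proofs cover parts of this theorem. In 2009, Portaluri \cite{Po09} treated Dirichlet conditions with a constant leading coefficient, by perturbing to regular crossings. In 2012, N.~Waterstraat \cite{Wa12} gave a $K$-theoretic proof for geodesics with fixed endpoints. In 2019, M.~Izydorek, J.~Janczewska and Waterstraat \cite{IzJaWa19} gave an elementary proof of the spectral flow formula for first order systems. In 2026, X.~Hu, Portaluri and L.~Wu \cite{HuPoWu26} proved an abstract formula for operators with varying domains, using scalar shifts and homotopies over small rectangles.

\subsection{Set up for regular Lagrangian systems}

The motivating case has order two. In a frame along a stationary curve, the second variation of a Lagrangian action is
\[
\int_0^T\bigl(\la p_{1,1}\dot x+p_{1,0}x,\dot y\ra+\la p_{0,1}\dot x+p_{0,0}x,y\ra\bigr)\,dt ,
\]
where the endpoint values of $x$ and $y$ are confined to a linear subspace $R$. The Lagrangian is {\bf regular} if $p_{1,1}$ is invertible. Unless $p_{1,1}$ is positive, this form has infinite Morse index. One then joins it to a reference form, and minus the spectral flow of the path takes the place of the difference of the indices.

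\subsection{The highlights of the paper}

Our proof rests on one observation. Let $A$ be a bounded self-adjoint Fredholm operator, and let $B$ be a bounded map into another Hilbert space which is injective on $\ker A$. Then
\[
U(A,B)=2B(B^*B-iA)^{-1}B^*-I
\]
is unitary, and {\it along a path its spectral flow does not depend on $B$}. We take for $A$ the index form, with the boundary condition imposed by a Lagrange multiplier, and we make three choices of $B$.
\begin{itemize}
\item The projection onto the form domain gives the Cayley transform of the index form.
\item The inclusion into $L^2$ gives the Cayley transform of the differential operator.
\item A boundary trace gives the unitary matrix that defines the Maslov index.
\end{itemize}
Both equalities of the theorem follow at once. We use no crossing forms, no perturbation to a nondegenerate path, no derivatives in the parameter and no earlier spectral flow formula. Degenerate endpoints need no separate treatment. The self-adjointness and gap continuity of the differential operators come out of the same computation, and the coefficients need only be continuous.

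The ingredients have precedents. Up to sign, $U(A,B)$ is a value of the Liv\v sic--Brodskii characteristic function of $A+iB^*B$ \cite{Br71}. Operators of this shape also occur as scattering matrices, and A.~Pushnitski \cite{Pu01} used their spectral flow to study the spectral shift function. Spectral flow was defined through the ordinary Cayley transform in \cite{BoLePh05}. In finite dimensions, Proposition \ref{p:main} is a version of the principle that a generating quadratic form computes a Maslov index, as in C.~Viterbo \cite{Vi87}. Related results on symplectic reduction are in \cite{BoZh18,Vi24}. What we add is the homotopy in $B$ and the identification of the three transforms.

The paper is organized as follows. The results are stated in \S2. In \S3 we recall the spectral flow and prove the observation above. In \S4 we write the Maslov index in suitable coordinates. The main theorem is proved in \S5.1. The rest of \S5 derives the other results stated in \cite[\S2]{Zh05}, which the main theorem does not need. All spaces are complex, and inner products are linear in the first variable.

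\section{Main results}

Fix integers $m,n\ge1$ and a number $T>0$, and put $d=mn$. Let $p_{k,l}(s,t)$, $0\le k,l\le m$, be $n\times n$ matrices depending continuously on $(s,t)\in[0,1]\times[0,T]$. Suppose that $p_{k,l}^*=p_{l,k}$ and that $p_{m,m}$ is everywhere invertible. On $H=H^m([0,T];\C^n)$, with its usual inner product $\la\cdot,\cdot\ra_m$, consider the Hermitian forms
\[
\Ii_s(x,y)=\int_0^T\sum_{k,l=0}^m\la p_{k,l}(s,t)x^{(l)},y^{(k)}\ra\,dt .
\]

For $x\in H$ and $0\le k\le m$, put $q_k=x^{(k)}$ and $w_k=\sum_{l=0}^mp_{k,l}q_l\in L^2$. Define distributions on $(0,T)$ by
\begin{equation}\label{e:mom}
\pi_{m-1}=w_m,\qquad \pi_{k-1}=w_k-\dot\pi_k\quad(k=m-1,\dots,0).
\end{equation}
The last of them is
\[
L_sx:=\pi_{-1}=\sum_{k,l=0}^m(-1)^k\bigl(p_{k,l}x^{(l)}\bigr)^{(k)} .
\]
Let $D_s=\{x\in H;\ L_sx\in L^2\}$. For $x\in D_s$, the relations $\dot\pi_k=w_k-\pi_{k-1}$ show in turn that $\pi_0,\dots,\pi_{m-1}\in H^1$. Write $q=(q_0,\dots,q_{m-1})$ and $\pi=(\pi_0,\dots,\pi_{m-1})$. The boundary data in $\C^{2d}$ are
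\[
\tau x=(q(0),q(T))\quad(x\in H),\qquad \nu_sx=(-\pi(0),\pi(T))\quad(x\in D_s).
\]

Let $R\subset\C^{2d}$ be any subspace, and set
\begin{align*}
H_R&=\{x\in H;\ \tau x\in R\},\\
W(R)&=\{(\pi^0,q^0,\pi^T,q^T)\in\C^{4d};\ (q^0,q^T)\in R,\ (-\pi^0,\pi^T)\in R^\perp\}.
\end{align*}
We write $\Ii_{s,R}$ for the restriction of $\Ii_s$ to $H_R$. We write $L_{s,W(R)}$ for the operator $L_s$ in $L^2([0,T];\C^n)$ with domain $\{x\in D_s;\ \tau x\in R,\ \nu_sx\in R^\perp\}$.

By \eqref{e:mom}, the equation $L_sx=0$ is equivalent to the following first order system for $u=(\pi,q)$:
\begin{equation}\label{e:sys}
\dot q_k=q_{k+1},\qquad \dot\pi_k=\sum_{l=0}^mp_{k,l}q_l-\pi_{k-1}\qquad(0\le k<m),
\end{equation}
where
\begin{equation}\label{e:qm}
\pi_{-1}=0,\qquad q_m=p_{m,m}^{-1}\Bigl(\pi_{m-1}-\sum_{l<m}p_{m,l}q_l\Bigr).
\end{equation}
This is the Hamiltonian system $\dot u=Jb_s(t)u$, where $J(\pi,q)=(-q,\pi)$ and the Hermitian matrix $b_s$ is given by the Legendre transform
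\[
\la b_su,u\ra=2\re\sum_{k=0}^{m-1}\la\pi_k,q_{k+1}\ra-\sum_{k,l=0}^m\la p_{k,l}q_l,q_k\ra .
\]
(The right side is stationary in $q_m$ at the value \eqref{e:qm}, so its gradient can be computed with $q_m$ held fixed.) The fundamental solution $\gamma_s(t)$ is continuous in $(s,t)$ and is symplectic, that is, $\gamma_s^*J\gamma_s=J$. Its Maslov-type index $i_{W(R)}(\gamma_s)$ is defined in \S4.

The main theorem is the following.

\begin{theorem}[{\cite[Theorem 2.1]{Zh05}}]\label{t:1}
The $\Ii_{s,R}$ form a continuous path of bounded Fredholm forms, and the $L_{s,W(R)}$ form a gap continuous path of self-adjoint Fredholm operators. Moreover,
\[
-\sfl\{\Ii_{s,R};\,0\le s\le1\}=-\sfl\{L_{s,W(R)};\,0\le s\le1\}=i_{W(R)}(\gamma_1)-i_{W(R)}(\gamma_0).
\]
\end{theorem}

\begin{remark}\label{r:dict}
Zhu uses the coordinates $(u^{2m-1},\dots,u^0)$, where $u^k=q_k$ and $u^{2m-1-k}=(-1)^{m-1-k}\pi_k$ for $0\le k<m$. This signed permutation turns his $J_{2m,n}$, $W_{2m}(R)$ and $\gamma_{p_s}$ into $J$, $W(R)$ and $\gamma_s$. His Hamiltonian system is the one equivalent to $L_sx=0$ \cite[Lemma 5.2(i)]{Zh05}; the blocks $P_{k,l}$, $k,l\ge1$, in his explicit formula for it are printed with the wrong sign. He also assumes that $p_{k,l}(s,\cdot)\in C^{\max\{k,l\}}$, and he defines $L_s$ on $H^{2m}$. In that case $D_s=H^{2m}$ by Remark \ref{r:reg}, so the operators are the same.
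\end{remark}

The next result computes the index of a triangular path, such as the path $\gamma_0$ that arises when only the leading coefficient is present. We write $m^+$ and $m^-$ for the positive and negative indices, and $F|_S$ for the restriction of a Hermitian form $F$ to a subspace $S$.

\begin{theorem}[{\cite[Theorem 2.2]{Zh05}}]\label{t:2}
Let $\gamma=\begin{pmatrix}M&0\\N&M^{*-1}\end{pmatrix}$ be a continuous path on $[0,T]$, with $d\times d$ blocks, such that $F=M^*N$ is Hermitian. Put $S(t)=\{\zeta\in\C^d;\ (-\zeta,M(t)\zeta)\in R^\perp\}$. Then
\begin{align*}
\dim\bigl(\Gr(\gamma(t))\cap W(R)\bigr)&=\dim\ker\bigl(F(t)|_{S(t)}\bigr)+\dim S(t)+\dim R-d,\\
i_{W(R)}(\gamma)&=m^+\bigl(F(T)|_{S(T)}\bigr)-m^+\bigl(F(0)|_{S(0)}\bigr)+\dim S(0)-\dim S(T).
\end{align*}
\end{theorem}

Put $S_R=\{\zeta\in\C^d;\ (-\zeta,\zeta)\in R^\perp\}$. Zhu writes $\dim R-d$ as the equal number $\dim(\Gr(I)\cap R)-\dim S_R$. His version for the symplectic matrix $J_K$ reduces to ours by the substitution $\pi=Kx_1$, $q=x_2$.

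\begin{corollary}[{\cite[Corollary 2.1]{Zh05}}]\label{c:1}
If $p_{m,m}(1,t)>0$ for all $t$, then
\[
m^-(\Ii_{1,R})=m^-(L_{1,W(R)})=i_{W(R)}(\gamma_1)-\dim S_R .
\]
\end{corollary}

The last result describes a change of frame.

\begin{theorem}[{\cite[Theorem 2.3]{Zh05}}]\label{t:3}
Let $\gamma$ be a symplectic path on $[0,T]$ which, like a fundamental solution, starts at $I$. Let $a$ be a continuous path in $\mathrm{GL}(d,\C)$. Put $\Gamma=\diag(a^*,a^{-1})$, $\gamma'=\Gamma\gamma\,\Gamma(0)^{-1}$ and $R'=\diag(a(0),a(T))^{-1}R$. Then
\[
i_{W(R')}(\gamma')-i_{W(R)}(\gamma)=\dim S_{R'}-\dim S_R .
\]
\end{theorem}

\section{Spectral flow}

\subsection{Definition of the spectral flow}

We recall the standard construction \cite{Ph96,BoFu98,BoLePh05}, with the endpoint convention of \cite{Zh05}. For a Hilbert space $X$, let $\UF(X)$ be the set of unitary operators $U$ such that $U-I$ is Fredholm, with the norm topology.

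Call $\epsilon\in(0,1)$ {\bf admissible} for $U$ if $e^{\pm i\epsilon}\notin\sigma(U)$ and the spectral subspace of the arc $\{e^{i\varphi};\,|\varphi|<\epsilon\}$ has finite dimension. All small $\epsilon$ are admissible for a given $U\in\UF(X)$. An admissible $\epsilon$ remains admissible near $U$, and the dimension just mentioned is locally constant. Let $n_\epsilon(U)$ be the number of eigenvalues $e^{i\varphi}$ with $-\epsilon<\varphi<0$, counted with multiplicity.

For a path $U_s$ in $\UF(X)$, choose a partition $(s_j)$ and numbers $\epsilon_j$ admissible on $[s_{j-1},s_j]$. The {\bf spectral flow} is
\begin{equation}\label{e:sf}
\sfl\{U_s\}=\sum_j\bigl(n_{\epsilon_j}(U_{s_{j-1}})-n_{\epsilon_j}(U_{s_j})\bigr).
\end{equation}
It is independent of the choices, because $n_\epsilon-n_{\epsilon'}$ is locally constant where both numbers are admissible. It is additive under catenation, and a constant direct summand $-I$ does not change it. We need only two further properties.

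\begin{lemma}\label{l:sf}
{\rm(i)} For a continuous map of a rectangle into $\UF(X)$, the spectral flow around the boundary is zero.

{\rm(ii)} If $\dim\ker(U_s-I)$ is constant, then $\sfl\{U_s\}=0$.
\end{lemma}

\begin{proof}
(i) Cut the rectangle into pieces on each of which a single $\epsilon$ is admissible. Around each piece \eqref{e:sf} telescopes to zero, and the interior edges cancel.

(ii) Given $s_0$, choose $\epsilon$ so that the arc contains no spectral point of $U_{s_0}$ other than $1$. For $s$ near $s_0$, the spectral subspace of the arc has the same dimension as $\ker(U_s-I)$. Hence $n_\epsilon(U_s)=0$.
\end{proof}

For a self-adjoint operator $A$, possibly unbounded, let
\[
\kappa(A)=(I+iA)(I-iA)^{-1}=2(I-iA)^{-1}-I
\]
be its Cayley transform. Then $A$ is Fredholm if and only if $\kappa(A)\in\UF(X)$. A path $A_s$ is gap continuous if and only if $\kappa(A_s)$ is norm continuous \cite{BoLePh05}. One puts $\sfl\{A_s\}=\sfl\{\kappa(A_s)\}$. Since $\kappa(\lambda)=e^{2i\arctan\lambda}$, this is the usual net count of eigenvalues passing from $(-\infty,0)$ to $[0,\infty)$. In finite dimensions it equals $m^-(A_0)-m^-(A_1)$.

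A bounded Hermitian form is called Fredholm if the operator representing it is Fredholm. The spectral flow of a path of such forms is that of the representing operators.

\subsection{A formula}

Let $Z$ and $X$ be Hilbert spaces. A {\bf good pair} $(A,B)$ consists of a bounded self-adjoint Fredholm operator $A$ on $Z$ and a bounded operator $B:Z\to X$ with $\ker A\cap\ker B=\{0\}$.

\begin{lemma}\label{l:U}
For a good pair, $G=B^*B-iA$ is invertible. The operator
\[
U=U(A,B):=2BG^{-1}B^*-I
\]
lies in $\UF(X)$, and $\dim\ker(U-I)=\dim\ker A$. For every $f\in X$ there are $z\in Z$ and $g\in X$ with
\begin{equation}\label{e:rel}
Az=B^*g,\qquad f=Bz-ig,\qquad Uf=Bz+ig .
\end{equation}
\end{lemma}

\begin{proof}
Suppose that $(B^*B\mp iA)z_k\to0$ for unit vectors $z_k$. Taking the real part of the inner product with $z_k$ gives $Bz_k\to0$, and therefore $Az_k\to0$. Since $A$ is Fredholm, a subsequence converges to a unit vector in $\ker A\cap\ker B$, which is impossible. So $G$ and $G^*$ are bounded below, and $G$ is invertible.

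Put $Y=G^{-1}B^*$ and $C=BY$. From $G+G^*=2B^*B$ we get $2C^*C=C+C^*=2CC^*$. Thus $U=2C-I$ is unitary.

Row and column operations reduce $\begin{pmatrix}I&B\\Y&I\end{pmatrix}$ both to $(I-BY)\oplus I$ and to $I\oplus(I-YB)$. Here $I-BY=\frac12(I-U)$ and $I-YB=-iG^{-1}A$. Hence $U-I$ is Fredholm and has the same nullity as $A$.

Finally, take $z=Yf$ and $g=i(f-Bz)$. Then $B^*g=i(G-B^*B)z=Az$, and the other two identities in \eqref{e:rel} are immediate.
\end{proof}

\begin{proposition}\label{p:main}
For every norm continuous path of good pairs,
\[
\sfl\{U(A_s,B_s)\}=\sfl\{A_s\}.
\]
\end{proposition}

\begin{proof}
For $0\le r\le1$ define $B_{s,r}:Z\to X\oplus Z$ by
\[
B_{s,r}z=\bigl(rB_sz,\,(1-r)z\bigr).
\]
Each $(A_s,B_{s,r})$ is a good pair, so $U_{s,r}=U(A_s,B_{s,r})$ is a continuous family in $\UF(X\oplus Z)$. At the two ends,
\[
U_{s,0}=(-I)\oplus\kappa(A_s),\qquad U_{s,1}=U(A_s,B_s)\oplus(-I).
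\]
The number $\dim\ker(U_{s,r}-I)=\dim\ker A_s$ does not depend on $r$. By Lemma \ref{l:sf}(ii), the sides $s=0$ and $s=1$ of the square carry no spectral flow. By Lemma \ref{l:sf}(i), $\sfl\{U_{s,0}\}=\sfl\{U_{s,1}\}$.
\end{proof}

\section{Maslov-type index theory}

\subsection{The Maslov index}

We use the definitions of \cite[\S4]{Zh05}. Equip $V=\C^{2d}\oplus\C^{2d}$ with the form $\Omega=(-\omega)\oplus\omega$, where $\omega(u,u')=\la Ju,u'\ra$. Choose an $\Omega$-orthogonal splitting $V=V^+\oplus V^-$ such that $-i\Omega$ is positive on $V^+$ and negative on $V^-$. A Lagrangian subspace $\lambda$ is the graph of a map $\Theta_\lambda:V^+\to V^-$, which is unitary for the inner products $\mp i\Omega$ on $V^\pm$. The {\bf Maslov index} of a Lagrangian path $\lambda_s$ with respect to a Lagrangian $\mu$ is
\[
\Mas\{\lambda_s,\mu\}=-\sfl\{\Theta_{\lambda_s}\Theta_\mu^{-1}\}.
\]
The {\bf Maslov-type index} of a symplectic path $\gamma$ is $i_\mu(\gamma)=\Mas\{\Gr(\gamma(t)),\mu\}$.

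Note that $\ker(\Theta_\lambda\Theta_\mu^{-1}-I)\cong\lambda\cap\mu$. The automorphism group of $(V,\Omega)$ is $\mathrm U(2d,2d)$, which is connected. Joining an automorphism $\Phi$ to $I$ and applying Lemma \ref{l:sf}, we get
\begin{equation}\label{e:inv}
\Mas\{\Phi\lambda_s,\Phi\mu\}=\Mas\{\lambda_s,\mu\}.
\end{equation}
The group is transitive on splittings, so the index does not depend on the splitting.

\subsection{Coordinates adapted to the boundary condition}

Let $P$ be the orthogonal projection of $\C^{2d}$ onto $R$, and let $P^\perp=I-P$. For $v=(\pi^0,q^0,\pi^T,q^T)\in V$, put $\tau=(q^0,q^T)$, $\nu=(-\pi^0,\pi^T)$ and
\begin{equation}\label{e:ab}
\alpha(v)=P\tau-P^\perp\nu,\qquad \beta(v)=P\nu+P^\perp\tau .
\end{equation}
Then $(\alpha,\beta)$ are linear coordinates on $V$, and $W(R)=\{\beta=0\}$.

\begin{lemma}\label{l:mas}
For each Lagrangian $\lambda$ there is a unique unitary matrix $U_\lambda$ such that
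\[
U_\lambda\bigl(\alpha(v)-i\beta(v)\bigr)=\alpha(v)+i\beta(v)\qquad\text{for all }v\in\lambda .
\]
We have $\ker(U_\lambda-I)\cong\lambda\cap W(R)$ and $\Mas\{\lambda_s,W(R)\}=-\sfl\{U_{\lambda_s}\}$.
\end{lemma}

\begin{proof}
We have $\Omega(v,v')=\la\nu,\tau'\ra-\la\tau,\nu'\ra=\la\beta,\alpha'\ra-\la\alpha,\beta'\ra$. Hence
\[
-2i\,\Omega(v,v)=|\alpha-i\beta|^2-|\alpha+i\beta|^2 .
\]
So we may take $V^\pm=\{\alpha\pm i\beta=0\}$, with coordinate $\alpha\mp i\beta$ on $V^\pm$. In these coordinates $\Theta_\lambda=U_\lambda$ and $\Theta_{W(R)}=I$.
\end{proof}

\section{Proof of the main results}

\subsection{Proof of Theorem \ref{t:1}}

We begin with integration by parts.

\begin{lemma}\label{l:green}
Let $x\in H$, $h\in L^2$ and $c\in\C^{2d}$. The identity
\[
\Ii_s(x,y)=\la h,y\ra_{L^2}+\la c,\tau y\ra
\]
holds for all $y\in H$ if and only if $x\in D_s$, $L_sx=h$ and $\nu_sx=c$.
\end{lemma}

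\begin{proof}
For $x\in D_s$ and $y\in H$, \eqref{e:mom} gives
\[
\frac{d}{dt}\sum_{k=0}^{m-1}\la\pi_k,y^{(k)}\ra=\sum_{k=0}^m\la w_k,y^{(k)}\ra-\la L_sx,y\ra .
\]
Integration yields $\Ii_s(x,y)=\la L_sx,y\ra_{L^2}+\la\nu_sx,\tau y\ra$, which proves sufficiency. Conversely, test functions $y$ show that $L_sx=h$ as distributions, so $x\in D_s$. Then $\la\nu_sx-c,\tau y\ra=0$ for all $y\in H$, and $\tau$ is onto.
\end{proof}

On $Z=H\oplus R^\perp$ define the Hermitian form
\[
\Qq_s\bigl((x,\xi),(y,\eta)\bigr)=\Ii_s(x,y)-\la\xi,\tau y\ra-\la\tau x,\eta\ra .
\]
Let $A_s$ and $A_{s,R}$ be the bounded operators representing $\Qq_s$ on $Z$ and $\Ii_{s,R}$ on $H_R$. They are norm continuous in $s$, because the $p_{k,l}$ are uniformly continuous.

\begin{lemma}\label{l:fred}
The operators $A_s$ and $A_{s,R}$ are Fredholm.
\end{lemma}

\begin{proof}
The Fredholm property of a form is unaffected by adding a compact form, and by passing to or from a closed subspace of finite codimension. So it suffices to consider $\Ii_s$ on $\{x\in H;\ q(0)=0\}$. The terms with $(k,l)\ne(m,m)$ are compact, since $x\mapsto x^{(k)}$ is compact from $H$ to $L^2$ for $k<m$. The isomorphism $x\mapsto x^{(m)}$ of this subspace onto $L^2$ turns the remaining term into the form of the invertible multiplication operator $p_{m,m}$.
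\end{proof}

\begin{proof}[Proof of Theorem \ref{t:1}]
Let $\Pi$ be the orthogonal projection of $H$ onto $H_R$. Define three bounded maps on $Z$ by
\[
B_1(x,\xi)=\Pi x\in H_R,\qquad B_2(x,\xi)=x\in L^2,\qquad B_3(x,\xi)=P\tau x-\xi\in\C^{2d}.
\]
For $z=(x,\xi)$, the equation $A_sz=B_j^*g$ reads
\begin{equation}\label{e:weak}
\Ii_s(x,y)-\la\xi,\tau y\ra-\la\tau x,\eta\ra=\la g,B_j(y,\eta)\ra\qquad\text{for all }y\in H,\ \eta\in R^\perp .
\end{equation}

\medskip\noindent
{\bf Step 1.} {\it The three pairs $(A_s,B_j)$ are good.}

Let $A_sz=0$. By \eqref{e:weak} with $g=0$ and Lemma \ref{l:green}, we have $\tau x\in R$, $L_sx=0$ and $\nu_sx=\xi$. If $B_1z=0$ or $B_2z=0$, then $x=0$. If $B_3z=0$, then $\tau x=\xi\in R\cap R^\perp$, so $\tau x=\nu_sx=0$. Uniqueness for \eqref{e:sys} then gives $x=0$ again. In each case $\xi=\nu_sx=0$.

Put $U_{j,s}=U(A_s,B_j)$. By Proposition \ref{p:main},
\begin{equation}\label{e:three}
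\sfl\{U_{1,s}\}=\sfl\{U_{2,s}\}=\sfl\{U_{3,s}\}.
\end{equation}
It remains to recognize these operators. In each of the next three steps $f$ is arbitrary, and $z=(x,\xi)$ and $g$ are as in \eqref{e:rel}. Thus \eqref{e:weak} holds, $f=B_jz-ig$ and $U_{j,s}f=B_jz+ig$.

\medskip\noindent
{\bf Step 2.} $U_{1,s}=\kappa(A_{s,R})$.

Taking $y=0$ in \eqref{e:weak} gives $x\in H_R$, so $B_1z=x$. Taking $\eta=0$ and $y\in H_R$ gives $g=A_{s,R}x$. Hence $f=(I-iA_{s,R})x$ and $U_{1,s}f=(I+iA_{s,R})x$.

\medskip\noindent
{\bf Step 3.} {\it The operator $L=L_{s,W(R)}$ is self-adjoint, and $U_{2,s}=\kappa(L)$.}

Taking $y=0$ gives $\tau x\in R$. Taking $\eta=0$ and using Lemma \ref{l:green} gives $L_sx=g$ and $\nu_sx=\xi\in R^\perp$. So $x$ lies in the domain of $L$, and
\[
f=(I-iL)x,\qquad U_{2,s}f=(I+iL)x .
\]
Since $U_{2,s}$ is unitary, both operators $I\pm iL$ are onto. By Lemma \ref{l:green}, $L$ is symmetric. Its domain is dense: if $h=(I-iL)y$ is orthogonal to it, then $\|y\|^2=\re\la h,y\ra=0$. Hence $L$ is self-adjoint and $\kappa(L)=U_{2,s}$. As $U_{2,s}$ is a continuous path in $\UF(L^2)$, the operators $L_{s,W(R)}$ are Fredholm and gap continuous.

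\medskip\noindent
{\bf Step 4.} {\it $U_{3,s}=U_{\lambda_s}$, where $\lambda_s=\Gr(\gamma_s(T))$.}

Taking $y=0$ gives $P^\perp\tau x=P^\perp g$. Taking $\eta=0$ and using Lemma \ref{l:green} gives $L_sx=0$ and $\nu_sx=\xi+Pg$. So $u=(\pi,q)$ solves \eqref{e:sys}, and $v=(u(0),u(T))$ lies in $\lambda_s$. By \eqref{e:ab},
\[
\alpha(v)=P\tau x-\xi=B_3z,\qquad \beta(v)=Pg+P^\perp g=g .
\]
Lemma \ref{l:mas} now gives $U_{\lambda_s}f=U_{3,s}f$.

\medskip\noindent
{\bf Step 5.} By Steps 2--4 and Lemma \ref{l:mas}, the equalities \eqref{e:three} say that
\[
-\sfl\{\Ii_{s,R}\}=-\sfl\{L_{s,W(R)}\}=\Mas\{\Gr(\gamma_s(T)),W(R)\}.
\]
Apply Lemma \ref{l:sf}(i) to $U_{\Gr(\gamma_s(t))}$ on $[0,1]\times[0,T]$. The side $t=0$ is constant, so the last term equals $i_{W(R)}(\gamma_1)-i_{W(R)}(\gamma_0)$.
\end{proof}

\begin{remark}\label{r:reg}
Suppose that $p_{k,l}(s,\cdot)\in C^{\max\{k,l\}}$. We check that $D_s=H^{2m}$, as claimed in Remark \ref{r:dict}. If $x\in H^{2m}$, then $w_k\in H^k$ for all $k$, so $L_sx\in L^2$. Conversely, let $x\in D_s\cap H^{m+j}$ with $0\le j<m$. Then $w_k\in H^{\min\{k,j\}}$. The relation $\dot\pi_k=w_k-\pi_{k-1}$ gives $\pi_k\in H^{\min\{k,j\}+1}$ by induction on $k$. In particular $\pi_{m-1}\in H^{j+1}$, and the formula for $q_m$ in \eqref{e:qm} gives $x\in H^{m+j+1}$. Induction on $j$ shows that $x\in H^{2m}$.
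\end{remark}

\subsection{Proof of Theorem \ref{t:2} and Corollary \ref{c:1}}

Here we apply Proposition \ref{p:main} to a bordered matrix. It is a finite dimensional counterpart of the block operator in \cite[Proposition 3.4]{Zh05}.

\begin{proof}[Proof of Theorem \ref{t:2}]
Put $E\zeta=(-\zeta,M\zeta)$, so that $S=\ker PE$. In the coordinates $(\tau,\nu)$, the graph of $\gamma$ consists of the points with $\nu=E\zeta$ and $E^*\tau=F\zeta$ for some $\zeta\in\C^d$. On $\C^d\oplus R$ define, for each $t$,
\[
A(\zeta,\rho)=(E^*\rho-F\zeta,\,PE\zeta),\qquad B(\zeta,\rho)=\rho-P^\perp E\zeta\in\C^{2d}.
\]
For $z=(\zeta,\rho)$, the equation $Az=B^*g$ says that $E^*(\rho+P^\perp g)=F\zeta$ and $PE\zeta=Pg$. So $\tau=\rho+P^\perp g$ and $\nu=E\zeta$ define a point $v\in\Gr(\gamma)$ with $\alpha(v)=Bz$ and $\beta(v)=g$. If $g=0$ and $Bz=0$, then $v=0$ and hence $z=0$. Thus $(A,B)$ is a good pair, and $U(A,B)=U_{\Gr(\gamma)}$ by \eqref{e:rel}. Lemmas \ref{l:U} and \ref{l:mas} and Proposition \ref{p:main} give
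\[
\dim\bigl(\Gr(\gamma(t))\cap W(R)\bigr)=\dim\ker A(t),\qquad i_{W(R)}(\gamma)=m^-(A(T))-m^-(A(0)).
\]

To find the inertia of $A$, write $\zeta=\zeta_0+\zeta_1\in S\oplus S^\perp$. Let $\sigma$ be the $S^\perp$-component of $E^*\rho-F(\zeta_0+\frac12\zeta_1)$. Then
\[
\la Az,z\ra=2\re\la\zeta_1,\sigma\ra-\la F\zeta_0,\zeta_0\ra .
\]
Since $E^*R=(\ker PE)^\perp=S^\perp$, the map $z\mapsto(\zeta_0,\zeta_1,\sigma)$ is onto $S\oplus S^\perp\oplus S^\perp$. Its kernel has dimension $\dim R-\dim S^\perp$. Therefore
\[
m^-(A)=m^+(F|_S)+\dim S^\perp,\qquad \dim\ker A=\dim\ker(F|_S)+\dim R-\dim S^\perp .
\]
Both formulas follow, since $\dim S^\perp=d-\dim S$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{c:1}]
Only the coefficients at $s=1$ matter. So we may assume that $p_{m,m}(s,t)=p_{m,m}(1,t)$, and that $p_{k,l}(s,t)=s\,p_{k,l}(1,t)$ for $(k,l)\ne(m,m)$. By G\aa rding's inequality there is $c>0$ with
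\[
\Ii_s(x,x)+c\|x\|_{L^2}^2\ge c^{-1}\|x\|_m^2\qquad\text{for all }s\text{ and }x .
\]
Hence $A_{s,R}$ and $L_{s,W(R)}$ are bounded below uniformly in $s$ and have finite negative index. For both paths, $m^--n_{\epsilon_j}\circ\kappa$ is then constant on each interval in \eqref{e:sf}, and the sum telescopes. Both operators are nonnegative at $s=0$. So Theorem \ref{t:1} gives
\[
m^-(\Ii_{1,R})=m^-(L_{1,W(R)})=i_{W(R)}(\gamma_1)-i_{W(R)}(\gamma_0).
\]

At $s=0$ the equations for $\dot\pi$ in \eqref{e:sys} do not involve $q$. Hence $\gamma_0$ has the form in Theorem \ref{t:2}, with $F(0)=0$ and $S(0)=S_R$. Let $x$ be the solution with $u(0)=(\zeta,0)$. By Lemma \ref{l:green},
\[
\la F(T)\zeta,\zeta\ra=\la\nu_0x,\tau x\ra=\int_0^T\la p_{m,m}x^{(m)},x^{(m)}\ra\,dt .
\]
This is positive unless $x^{(m)}=0$, in which case $x=0$ and $\zeta=0$. So $F(T)>0$, and Theorem \ref{t:2} gives $i_{W(R)}(\gamma_0)=\dim S_R$.
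\end{proof}

\subsection{Proof of Theorem \ref{t:3}}

This deduction follows \cite{Zh05}. The path $\gamma'$ is the diagonal of the family $\Gamma(r)\gamma(t)\Gamma(0)^{-1}$, $(r,t)\in[0,T]^2$. By homotopy invariance and $\gamma(0)=I$,
\[
i_{W(R')}(\gamma')=i_{W(R')}\bigl(\Gamma\,\Gamma(0)^{-1}\bigr)+i_{W(R')}\bigl(\Gamma(T)\gamma\,\Gamma(0)^{-1}\bigr).
\]
We have $(R')^\perp=\diag(a(0)^*,a(T)^*)R^\perp$. So the automorphism $\Gamma(0)\oplus\Gamma(T)$ of $V$ carries $W(R)$ to $W(R')$. It also carries $\Gr(\gamma(t))$ to $\Gr(\Gamma(T)\gamma(t)\Gamma(0)^{-1})$. By \eqref{e:inv}, the second term equals $i_{W(R)}(\gamma)$.

Theorem \ref{t:2} applies to the first term, with $F=0$, $S(0)=S_{R'}$ and $S(T)=a(0)^*S_R$. So that term equals $\dim S_{R'}-\dim S_R$. \qed

\end{document}
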